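# Every local perturbation of a periodic twist binds for some cross-section

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exner and Kovařík proved that a twisted Dirichlet tube with twist rate $\theta'=\beta+\varepsilon$ has a bound state if $\int(\theta'^2-\beta^2)<0$. For each smooth cross-section we replace this by a strictly weaker condition. We then show that a nonzero compactly supported $\varepsilon$ binds for *all* non-round cross-sections if and only if $\int(\theta'^2-\beta^2)\le0$. In contrast, *every* such $\varepsilon$, even a pure acceleration, creates arbitrarily many bound states for *some* smooth simply connected cross-section. This disproves a conjecture of Briet, Hammedi and Krejčiřík. We also disprove their large-coupling conjecture. Finally, we prove both conjectures for local perturbations when $\beta$ is below a threshold depending only on the cross-section.

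## 1. Introduction

Let $\omega\subset\mathbb R^2$ be bounded, open and connected, and put $r_\omega=\sup_{t\in\omega}|t|$. Let $\beta>0$, and let $\theta$ be Lipschitz with $\theta'=\beta+\varepsilon$. Write $R_\gamma$ for the rotation by $\gamma$, and let $H$ be the Dirichlet Laplacian in
$$\Omega=\{(s,x)\in\mathbb R\times\mathbb R^2:\ R_{\theta(s)}x\in\omega\}.$$
Let $(r,\xi)$ be polar coordinates in $\omega$; subscripts $s,r,\xi$ denote derivatives. Let $E$ be the lowest eigenvalue of the form
$$h[g]=\|\nabla g\|^2+\beta^2\|g_\xi\|^2,\qquad g\in H^1_0(\omega).$$
It is simple. Let $f>0$ be its normalised eigenfunction, and put $A=\|f_\xi\|^2$.

We call $\omega$ *non-round* if $A>0$. For smooth $\omega$ this means exactly that $\omega$ is not invariant under all rotations about the origin, because $\omega=\{f>0\}$ and $E$ is simple.

If $\varepsilon\to0$ at infinity, then $\sigma_{\rm ess}(H)=[E,\infty)$; see [EK], [BKRS, §4.1], [BHK, §1]. A *bound state* is an eigenvalue below $E$, counted with multiplicity. We call $\varepsilon$ *local* if it is bounded, compactly supported and not a.e. zero. Put
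$$I=\int(\theta'^2-\beta^2)\,ds=2\beta\int\varepsilon+\|\varepsilon\|_2^2 .$$

### Known results

Exner and Kovařík [EK] proved that, for non-round $\omega$, a local $\varepsilon$ with $I<0$ creates a bound state. They also covered $I=0$ under the extra assumptions $\theta''\in L^2$ and $\theta'+\beta>0$. Later work gives eigenvalue asymptotics for slowly decaying perturbations [BKRS, R] and for weak perturbations [BMPP]. The recent extension to soft waveguides [ES] again assumes $I<0$.

In the opposite direction, Briet, Hammedi and Krejčiřík [BHK] conjectured a Hardy inequality $H-E\ge\varrho(s)$ with $0\le\varrho\not\equiv0$, and hence the absence of bound states, in two situations:

* **Conjecture 1:** $\varepsilon\ge0$ and $\varepsilon\not\equiv0$.
* **Conjecture 2:** $\theta'=\beta+\lambda\varepsilon$ with $\varepsilon\not\equiv0$ and $|\lambda|$ sufficiently large.

They proved that
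$$H\ge E\quad\text{if}\quad \varepsilon\ge0\ \text{ and }\ \beta\|\varepsilon\|_\infty r_\omega^2\le2. \tag{1}$$
For smooth non-round $\omega$ they also proved $H-E\ge c/(1+s^2)$ when $0\le\varepsilon\not\equiv0$ and both $\beta$ and $\|\varepsilon\|_\infty$ are small. An analogue of Conjecture 1 holds for sheared planar strips [BAK]. To my knowledge, both conjectures have remained open.

### New results

The first theorem strengthens the results of [EK] for a given cross-section.

**Theorem 1.** *Let $\omega$ be non-round, and let $0\ne\varepsilon\in L^1\cap L^\infty$ tend to zero at infinity. Then $H$ has a bound state in each of the following cases.*

*(a) $I\le0$.*

*(b) $\omega$ is smooth and, for some splitting $\varepsilon=\varepsilon_1+\varepsilon_2$ in $L^1\cap L^\infty$,*
$$2\beta\int\varepsilon+\Big(\|\varepsilon_1\|_2+C_*\|\varepsilon_2\|_1^{3/4}\Big)^2<0. \tag{2}$$
*Here $C_*^2=\frac12+A^{-1}\big(EK\|f\|_1+\frac12K^2|\omega|\big)$ and $K=\|f_\xi\|_\infty$.*

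For $\varepsilon_2=0$, (2) is the condition of [EK]. For $\varepsilon_1=0$, it shows that every $\varepsilon\le0$ with $\|\varepsilon\|_1<4\beta^2/C_*^4$ binds, although $I$ is unbounded above on this class. When $\theta'^2\not\equiv\beta^2$, part (a) also follows from the trial functions of [EK] and one-dimensional theory as in [S]. Our proof includes the pure reversals $\theta'=\pm\beta$ as well.

The main result determines which perturbations bind for all cross-sections and which bind for some.

**Theorem 2.** *Let $\beta>0$ and let $\varepsilon$ be local.*

*(a) $H$ has a bound state for every non-round $\omega$ if and only if $I\le0$. If $I>0$, there is no bound state for some non-circular ellipse.*

*(b) For every $N$ there is a smooth simply connected non-round $\omega$ for which $H$ has at least $N$ bound states.*

Part (b) has no condition on the sign or size of $\varepsilon$. Thus Conjecture 1 fails for **every** local $\varepsilon\ge0$. The next theorem disproves Conjecture 2 and shows that the constant 2 in (1) cannot be replaced by 9.

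**Theorem 3.** *Let $\beta>0$.*

*(a) Let $\varepsilon$ be local, supported in an interval of length less than $2\pi/\beta$, with $\int\varepsilon\neq0$. For every $N$ there are a smooth non-round $\omega$ and a nonempty open periodic set $P\subset\mathbb R$ such that the twist $\theta'=\beta+\lambda\varepsilon$ has at least $N$ bound states for all $\lambda\in P$.*

*(b) There are a smooth $\omega$ and a local $\varepsilon\ge0$ with $\beta\|\varepsilon\|_\infty r_\omega^2<9$ for which $H$ has a bound state.*

The last theorem removes the smallness of $\varepsilon$ from the Hardy inequality of [BHK].

**Theorem 4.** *Let $\omega$ be smooth and non-round. There is $\beta^*(\omega)>0$ such that, for $0<\beta\le\beta^*(\omega)$, the inequality $H-E\ge c/(1+s^2)$ holds with some $c>0$ in each of the following cases.*

*(a) $\theta'=\beta+\varepsilon$, where $\varepsilon$ is any bounded function with $0\le\varepsilon\not\equiv0$.*

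*(b) $\theta'=\beta+\lambda\varepsilon$, where $\varepsilon$ is local and $|\lambda|$ is sufficiently large.*

Our counterexamples are not convex, and we do not decide the conjectures for convex $\omega$ and large $\beta$.

## 2. Proof of Theorem 1

All test functions are real. Substitute $\Psi(s,x)=\psi(s,t)$ with $t=R_{\theta(s)}x$, and put $W=\theta'^2-\beta^2$. The form $Q=\int_\Omega(|\nabla\Psi|^2-E\Psi^2)$ becomes
$$Q[\psi]=\int_{\mathbb R}\Big(h[\psi]-E\|\psi\|^2+\|\psi_s\|^2+2\theta'\langle\psi_s,\psi_\xi\rangle+W\|\psi_\xi\|^2\Big)ds \tag{3}$$
on $H_0^1(\mathbb R\times\omega)$, with norms and products taken in $L^2(\omega)$. By the min–max principle, there are at least $N$ bound states if $Q$ is negative definite on an $N$-dimensional space.

Throughout the paper, $\chi_n(s)=\chi_1(s/n)$, where $\chi_1\in C_c^\infty(\mathbb R;[0,1])$ equals 1 near 0. Thus $\|\chi_n'\|_2\to0$.

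**(a)** As in [GJ, EK], we start from $\chi_nf$. Since $\langle f,f_\xi\rangle=0$,
$$Q[\chi_nf]=\|\chi_n'\|_2^2+A\int W\chi_n^2\longrightarrow AI\le0.$$
Suppose $Q\ge0$. Then $Q[\chi_nf]\to0$. By Cauchy–Schwarz, $Q(\chi_nf,\zeta g)\to0$ for all $\zeta\in C_c^\infty(\mathbb R)$ and $g\in H^1_0(\omega)$. This means
$$\langle f_\xi,g\rangle\int\theta'\zeta'+\langle f_\xi,g_\xi\rangle\int W\zeta=0 .$$
Taking $g=f$ gives $W=0$. Taking next $g$ with $\langle f_\xi,g\rangle\ne0$ shows that $\theta'$ is constant. Hence $\varepsilon=0$, a contradiction.

**(b)** By (a) we may assume $m=\|\varepsilon_2\|_1>0$. Put
$$\ell=\sqrt m,\qquad k=\tfrac1{2\ell}\mathbf 1_{[-\ell,\ell]},\qquad p(s)=\tfrac12\operatorname{sgn}(s)\,(1-|s|/\ell)_+ ,$$
so that $p'=\delta_0-k$. Define $\vartheta=\theta-p*\varepsilon_2$ and $b=K\,|p|*|\varepsilon_2|$. Then $\vartheta'=\beta+\varepsilon_1+k*\varepsilon_2$ and $K|\theta-\vartheta|\le b$. By Young's inequality,
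$$\|k*\varepsilon_2\|_2^2\le\tfrac12m^{3/2},\qquad \int b=\tfrac12Km^{3/2},\qquad \|b'\|_2^2\le\tfrac12K^2m^{3/2}.$$
Extend $f$ by zero and set
$$\Psi_n(s,x)=\chi_n(s)\big(f(R_{\vartheta(s)}x)-b(s)\big)_+ .$$
Since $|f(R_\vartheta x)-f(R_\theta x)|\le b$, this Lipschitz function vanishes outside $\Omega$. It therefore lies in $H^1_0(\Omega)$.

Its energy is given by (3) with $\vartheta$ in place of $\theta$ and with $\psi=\chi_ng$, where $g=(f-b(s))_+$. For each $s$ we have $h[g]=h(f,g)=E\langle f,g\rangle$. Consequently
$$h[g]-E\|g\|^2\le Eb\|f\|_1,\qquad 0\le\beta^2(A-\|g_\xi\|^2)\le h[f]-h[g]\le Eb\|f\|_1 .$$
The second estimate implies $(\vartheta'^2-\beta^2)\|g_\xi\|^2\le A(\vartheta'^2-\beta^2)+Eb\|f\|_1$. The mixed term in (3) vanishes because $\int gg_\xi=\int g_\xi=0$. Also $\|\psi_s\|\le|\chi_n'|+|\omega|^{1/2}|b'|$.

The upper limit of the energies is therefore at most
$$A\int(\vartheta'^2-\beta^2)+2E\|f\|_1\int b+|\omega|\,\|b'\|_2^2
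\le A\Big[2\beta\int\varepsilon+\big(\|\varepsilon_1\|_2+2^{-1/2}m^{3/4}\big)^2+\big(C_*^2-\tfrac12\big)m^{3/2}\Big].$$
Since $C_*\ge2^{-1/2}$, the bracket is at most the left side of (2), which is negative. ∎

## 3. Proof of Theorem 2(a)

Sufficiency is Theorem 1(a). Let $I>0$. We show that, for small $\rho$, we have $Q\ge0$ whenever $\omega$ lies between the centred discs of radii $\rho$ and $\rho'=\rho+\rho^4$. This class contains non-circular ellipses.

Let $j_0,j_1$ be the first positive zeros of the Bessel functions $J_0,J_1$. They satisfy $j_1^2>2j_0^2$. Domain monotonicity gives
$$j_0^2/\rho'^2+\beta^2A\le E\le j_0^2/\rho^2 ,$$
so $A\le2j_0^2\rho/\beta^2\le1$ for small $\rho$. The second eigenvalue of $h$ is at least $j_1^2/\rho'^2\ge2E$. Thus every $v\in H_0^1(\omega)$ orthogonal to $f$ satisfies
$$h[v]-E\|v\|^2\ge\tfrac12\|\nabla v\|^2,\qquad \|v\|\le\rho\|\nabla v\|,\qquad\|v_\xi\|\le2\rho\|\nabla v\|. \tag{4}$$

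For $\psi\in C_c^\infty(\mathbb R\times\omega)$, write $\psi=\varphi(s)f+v$ with $v(s)\perp f$. Put $p(s)=\langle v,f_\xi\rangle$. Then
$$\|\psi_s\|^2=\varphi'^2+\|v_s\|^2,\qquad\langle\psi_s,\psi_\xi\rangle=\varphi p'-\varphi'p+\langle v_s,v_\xi\rangle .$$
Moreover $|p|\le\sqrt A\,\rho\|\nabla_tv\|$ and $|p'|\le\sqrt A\,\|v_s\|$.

Let $\operatorname{supp}\varepsilon\subset(-s_0,s_0)$. Independently of $\rho$, split $\varepsilon=\varepsilon_1+\varepsilon_2$ with $\varepsilon_1\in C_c^\infty(-s_0,s_0)$ and $\|\varepsilon_2\|_2^2\le I/4$. Integration by parts gives
$$2\int\theta'\varphi p'=2\int\varepsilon_2\varphi p'-2\int\big(\varepsilon_1'\varphi+(\beta+\varepsilon_1)\varphi'\big)p .$$
For the first term we use $2|\varepsilon_2\varphi p'|\le2A\varepsilon_2^2\varphi^2+\frac12\|v_s\|^2$. By (4), each of
$$\varphi'p,\qquad\varepsilon_1'\varphi p,\qquad\langle v_s,v_\xi\rangle,\qquad W(\|\psi_\xi\|^2-A\varphi^2)$$
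is bounded in modulus by
$$C\rho\big(\|\nabla_tv\|^2+\|v_s\|^2+\varphi'^2+A\mathbf 1_{[-s_0,s_0]}\varphi^2\big),$$
with $C$ independent of $\rho$ and $\omega$. For small $\rho$, (3) therefore gives
$$Q[\psi]\ge\tfrac12\|\varphi'\|_2^2+A\int Y\varphi^2,\qquad Y=W-2\varepsilon_2^2-\frac I{8s_0}\mathbf 1_{[-s_0,s_0]} .$$
Here $\int Y\ge I/4$. On the support of $Y$ we have $|\varphi-\varphi(0)|\le\sqrt{s_0}\,\|\varphi'\|_2$. Hence
$$\int Y\varphi^2\ge\tfrac I4\varphi(0)^2-2\sqrt{s_0}\,\|Y\|_1|\varphi(0)|\,\|\varphi'\|_2-s_0\|Y\|_1\|\varphi'\|_2^2\ge-C'\|\varphi'\|_2^2 ,$$
with $C'$ independent of $\rho$. Since $A=O(\rho)$, we get $Q\ge0$ for small $\rho$. ∎

## 4. Realising a potential by a thin cross-section

A dilation of $\mathbb R^3$ reduces Theorems 2(b) and 3 to the case $\beta=1$. **We assume $\beta=1$ in §§4–6.**

We use the familiar fact that the variable width of a thin domain acts as a potential; see for example [FS]. Let $\mathbb T=\mathbb R/2\pi\mathbb Z$. Let $\alpha$ be the polar angle of $x$, so that $\xi=\alpha+\theta(s)$. Let $J$ be $\mathbb T$ or an open arc, and let $V\in C^\infty(\mathbb T)$. For $c>0$ put
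$$\mathcal E(c)=\inf\Big\{\int_J(c\,g'^2+Vg^2):\ g\in C_c^\infty(J),\ \|g\|_2=1\Big\}.$$
This function is nondecreasing and concave, hence continuous. For $a>0$ and small $\delta>0$ define
$$l(v)=\pi(\delta^{-2}+v)^{-1/2},\qquad \omega_\delta=\{(r,\xi):\ \xi\in J,\ a<r<a+l(V(\xi))\}.$$

**Lemma 5.** *Let $U$ be bounded and Lipschitz on $\mathbb R\times\mathbb T$. Let $\mathcal F$ be an $N$-dimensional space of compactly supported Lipschitz functions such that*
$$\iint(u_s^2+a^{-2}u_\alpha^2+Uu^2)<\mathcal E(1+a^{-2})\iint u^2\qquad(0\ne u\in\mathcal F). \tag{5}$$
*Then the following holds for all sufficiently small $\delta$. For every $\theta$ with $\theta'-1$ local that satisfies*
$$\alpha+\theta(s)\in J,\qquad V(\alpha+\theta(s))\le U(s,\alpha) \tag{6}$$
*on the supports of the functions in $\mathcal F$, the tube with cross-section $\omega_\delta$ has at least $N$ bound states. The bound on $\delta$ does not depend on $\theta$.*

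*Proof.* For $g\in C_c^\infty(\omega_\delta)$ put $G=r^{1/2}g$. Then
$$h[g]=\iint\Big(G_r^2-\frac{G^2}{4r^2}+(1+r^{-2})G_\xi^2\Big)dr\,d\xi .$$
For fixed $\xi$, the Dirichlet inequality on an interval gives $\int G_r^2\,dr\ge(\delta^{-2}+V(\xi))\int G^2dr$. Applying the definition of $\mathcal E$ for each fixed $r$, we obtain
$$E(\omega_\delta)\ge\delta^{-2}-\frac1{4a^2}+\mathcal E(1+a^{-2})-o(1)\qquad(\delta\to0). \tag{7}$$

Put $L=l(U(s,\alpha))$. Let $Z=\sqrt{2/L}\,\sin(\pi(r-a)/L)$ for $a<r<a+L$, and $Z=0$ otherwise. For $u\in\mathcal F$ set $\Psi=r^{-1/2}Zu$. This function is Lipschitz and does not depend on $\theta$. Under (6) it vanishes outside $\Omega$, since $l$ is decreasing, so it belongs to $H^1_0(\Omega)$.

We have $\int Z^2dr=1$ and $\int Z_r^2dr=\delta^{-2}+U$. Since $|\nabla_{s,\alpha}L|/L=O(\delta^2)$, we also have $\|\nabla_{s,\alpha}Z\|_{L^2(dr)}=O(\delta^2)$. Hence $\|\Psi\|=\|u\|$ and, uniformly on the unit sphere of $\mathcal F$,
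$$\int|\nabla\Psi|^2=\delta^{-2}-\frac1{4a^2}+\iint(u_s^2+a^{-2}u_\alpha^2+Uu^2)+o(1).$$
By (5) and (7), this is less than $E(\omega_\delta)$ for small $\delta$. ∎

**A one-dimensional test.** Suppose that $U=U(s)$ and that a compactly supported Lipschitz function $u_1$ satisfies
$$\int(u_1'^2+Uu_1^2)<\mathcal E(1)\int u_1^2. \tag{8}$$
Given $N$ and $\eta\in(0,\pi)$, let $\mathcal F$ consist of the products $u_1(s)g(\alpha)$, with $g$ in an $N$-dimensional subspace of $C_c^\infty(-\eta,\eta)$. Since $\mathcal E(1+a^{-2})\ge\mathcal E(1)$, condition (5) holds for large $a$. It then suffices to check (6) for $s\in\operatorname{supp}u_1$ and $|\alpha|<\eta$.

## 5. Proof of Theorem 2(b)

We place a well just before the point where the perturbation begins, followed by a high, slightly tilted barrier. The perturbation displaces the barrier, which lowers the energy for one sign of the tilt. The cost of cutting off deeper inside the barrier is exponentially small, and we show that it can be made smaller than this gain.

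Translate and rotate the tube so that $0=\min\operatorname{ess\,supp}\varepsilon$ and $\theta(s)=s$ for $s\le0$. Then $\phi(s)=\theta(s)-s$ does not vanish identically on any interval $[0,y]$ with $y>0$. Fix $T\in(0,1)$ such that $|\theta|<1$ on $[0,T]$. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to 1 on $(-\infty,T/2]$ and to 0 on $[T,\infty)$.

Let $J=(-3,1)$. For $\Lambda\ge1$ and $|\sigma|\le1$, choose a smooth function $F$ on $[-3,1]$, positive on $(-3,1]$, with
$$F(\xi)=\xi+3\ \text{ near }-3,\qquad F(\xi)=e^{-\Lambda\xi+\sigma\xi^2/2}\ \text{ on }[-1,1].$$
Put $V=F''/F$ and extend it smoothly to $\mathbb T$. For $g\in C_c^\infty(J)$ we have $\int(g'^2+Vg^2)=\int F^2((g/F)')^2$. Hence $\mathcal E(1)\ge0$.

The function $u_0=F\chi$ belongs to $H^1_0(-3,T)$. Integration by parts gives
$$D:=\int_{-3}^T\big(u_0'^2+V(\theta(s))u_0^2\big)=\int_{T/2}^TF^2\chi'^2+\int_0^T\big(V(\theta(s))-V(s)\big)F^2\chi^2 .$$
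On $[-1,1]$ we have $V(\xi)=(\sigma\xi-\Lambda)^2+\sigma$. Thus, on $[0,T]$,
$$V(\theta)-V(s)=\sigma\phi\,\big(\sigma(\theta+s)-2\Lambda\big),\qquad F^2=e^{-2\Lambda s}(1+O(|\sigma|)).$$
It follows that
$$D\le-2\Lambda\sigma M(\Lambda)+C\sigma^2+Ce^{-\Lambda T},\qquad M(\Lambda)=\int_0^T\phi\chi^2e^{-2\Lambda s}ds ,$$
with $C\ge1$ independent of $\Lambda$ and $\sigma$. Since $|\phi|\le2$, we have $|\Lambda M(\Lambda)|\le1$. We may therefore take $\sigma=\Lambda M(\Lambda)/C$, which gives
$$D\le-\Lambda^2M(\Lambda)^2/C+Ce^{-\Lambda T}. \tag{9}$$

We claim that the right side of (9) is negative for some $\Lambda\ge1$. Otherwise $|M(\Lambda)|\le Ce^{-\Lambda T/2}$ for all $\Lambda\ge1$. We use Phragmén's classical argument [Y, §VI.5]. For $0<y<T/4$,
$$\int_0^T\phi\chi^2\Big(1-\exp\big(-e^{2\Lambda(y-s)}\big)\Big)ds=\sum_{k\ge1}\frac{(-1)^{k-1}}{k!}\,e^{2k\Lambda y}M(k\Lambda).$$
As $\Lambda\to\infty$, the left side tends to $\int_0^y\phi$. The right side is at most $C\big(\exp(e^{-\Lambda(T/2-2y)})-1\big)$ in modulus, so it tends to 0. Hence $\phi=0$ on $[0,T/4]$, a contradiction.

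Fix $\Lambda$ and $\sigma$ with $D<0$. By density, (8) holds for some $u_1\in C_c^\infty(-3,T)$ and $U(s)=V(\theta(s))+c$, with $c>0$ small. The set $\theta(\operatorname{supp}u_1)$ is a compact subset of $J$. Therefore (6) holds for $|\alpha|<\eta$ if $\eta$ is small. Lemma 5 gives $N$ bound states for a cross-section $\omega_\delta$, which is a curvilinear rectangle.

It remains to remove the corners. By density, $Q$ is negative definite on an $N$-dimensional subspace of $C_c^\infty(\mathbb R\times\omega_\delta)$. These functions are supported in $\mathbb R\times\omega$ for some smooth simply connected $\omega\subset\omega_\delta$. Since $E(\omega)\ge E(\omega_\delta)$, the tube with cross-section $\omega$ also has at least $N$ bound states. This $\omega$ lies in a sector, so it is non-round. ∎

## 6. Proof of Theorem 3

Here $J=\mathbb T$ and $V$ is nonconstant. Thus $\omega_\delta$ is a smooth non-round annular domain.

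**(a)** Translate so that $\operatorname{supp}\varepsilon\subset[-s_0,s_0]$ with $s_0<\pi$. Choose $d>0$ with $s_0+2d<\pi$. Choose an even $V\in C^\infty(\mathbb T)$ with $V\le0$, $V\not\equiv0$, and $V=0$ on $[-s_0-2d,s_0+2d]$.

A constant test function shows that $\mathcal E(1)=-\kappa^2<0$. The positive periodic ground state $F$ of $-\partial^2+V$ is even. Hence it is a multiple of $\cosh\kappa s$ on that interval, and $F'(d)>0$.

Put $U_0(s)=V(|s|+d)$ and $u_1(s)=\chi_n(s)F(|s|+d)$. Integrating by parts on each half-line gives
$$\int\big(u_1'^2+(U_0-\mathcal E(1))u_1^2\big)=\int\chi_n'^2F(|s|+d)^2\,ds-2F(d)F'(d).$$
This is negative for large $n$. So (8) holds with $U=U_0+c$ for some $c>0$.

Choose $\eta\in(0,\pi)$ with $2\eta\|V'\|_\infty\le c$, and put
$$P=\Big\{\lambda:\ \operatorname{dist}\Big(\lambda\int\varepsilon-2d,\ 2\pi\mathbb Z\Big)<\eta\Big\}.$$
Let $\lambda\in P$ and $\theta'=1+\lambda\varepsilon$, normalised by $\theta(s)=s-d$ for $s\le-s_0$. For $s\ge s_0$, the angle $\theta(s)$ is within $\eta$ of $s+d$ modulo $2\pi$. Hence (6) holds for $|s|\ge s_0$ and $|\alpha|<\eta$. For $|s|\le s_0$ it holds because $V\le0=U_0$. Lemma 5 now gives one cross-section that works for all $\lambda\in P$. ∎

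**(b)** We modulate the twist at its own frequency. Let $m=8.9$. Let $\mu$ be $2\pi$-periodic, equal to $m$ on $[0,2\pi/3]$ and to 0 on the rest of the period. Let $p$ be the periodic primitive of $\mu-m/3$ with mean zero. With $\gamma=a^{-2}$ and $\nu=1+\gamma m/3$, define
$$\theta_*(s)=\nu s+\gamma\nu^{-1}p(\nu s),\qquad\text{so that}\qquad\theta_*'(s)=1+\gamma\mu(\nu s).$$
Write $e^{i\theta_*(s)}=\sum_kc_ke^{ik\nu s}$. The Fourier coefficients of $\mu$ and $p$ of order $\pm1$ have modulus $\sqrt3\,m/(2\pi)$. Hence, as $\gamma\to0$,
$$c_1=1+O(\gamma^2),\qquad|c_0|=\frac{\sqrt3\,m}{2\pi}\,\gamma+O(\gamma^2).$$
Keeping only the terms $k=0,1$, we obtain
$$\Sigma:=\sum_k\frac{|c_k|^2}{\gamma+k^2\nu^2}\ge\frac1{1+\gamma}+\Big(\frac{3m^2}{4\pi^2}-\frac{2m}3\Big)\gamma+O(\gamma^2).$$
The bracket is positive because $m>8\pi^2/9=8.77\ldots$. Fix $a$ so large that $\Sigma>1/(1+\gamma)$.

Take $V(\xi)=\eta\cos\xi$ and $U=V(\alpha+\theta_*(s))$. Consider $-\partial_s^2-\gamma\partial_\alpha^2+U$ on the torus $(\mathbb R/\tfrac{2\pi}\nu\mathbb Z)\times\mathbb T$. By second-order perturbation theory for a simple eigenvalue, its lowest eigenvalue is $-\frac12\Sigma\eta^2+O(\eta^3)$. In the same way,
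$$\mathcal E(1+\gamma)=-\frac{\eta^2}{2(1+\gamma)}+O(\eta^3).$$
For small $\eta>0$, the torus eigenvalue is therefore below $\mathcal E(1+\gamma)$.

Let $G$ be its eigenfunction, extended periodically. The Rayleigh quotient of $\chi_nG$ tends to this eigenvalue, so $\chi_nG$ satisfies (5) for large $n$. Let $\theta=\theta_*$ on a bounded interval containing $\operatorname{supp}\chi_n$, and let $\theta'=1$ elsewhere. Lemma 5 gives a bound state. Finally, $\|\varepsilon\|_\infty r_{\omega_\delta}^2\to8.9$ as $\delta\to0$. ∎

## 7. Proof of Theorem 4

Now $\omega$ is fixed and $\beta$ is small. Write $E_0,f_0,A_0$ for the quantities at $\beta=0$; then $A_0>0$. Let $d(t)=\operatorname{dist}(t,\partial\omega)$ and $w=f_\xi/f$.

### Standard estimates

By the min–max principle and Schauder estimates, $E\to E_0$ and $f\to f_0$ in $C^2(\overline\omega)$ as $\beta\to0$. Hopf's lemma for $f_0$ then gives $f\ge cd$ uniformly for small $\beta$. Hence
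$$|w|+|f_{\xi\xi}/f|\le C/d. \tag{10}$$
We also use
$$\int_\omega\frac{g^2}d\le C\|g\|^2_{H^{1/2}(\mathbb R^2)},\qquad\sup_{0\le s\le1}\|\Psi(s)\|_{H^{1/2}(\mathbb R^2)}\le C\|\Psi\|_{H^1((0,1)\times\mathbb R^2)}, \tag{11}$$
where $g$ vanishes outside $\omega$. The second inequality is the trace theorem. The first follows from the Gagliardo formula for the $H^{1/2}$ norm, since $\int_{\mathbb R^2\setminus\omega}|t-y|^{-3}dy\ge c/d(t)$. The $H^{1/2}$ norm is rotation invariant, so none of these constants depends on $\theta$.

### An identity

We use a version of the ground-state decomposition of [EK, BHK]. For $\psi\in C_c^\infty(\mathbb R\times\omega)$ put $\mathcal D\psi=\psi_s+\theta'\psi_\xi$, and define
$$B(s)=\int_\omega w\psi^2,\qquad S(s)=-\int_\omega w_\xi\psi^2=\int_\omega\Big(w^2-\frac{f_{\xi\xi}}f\Big)\psi^2,$$
$$\Pi(s)=\|\mathcal D\psi-\beta w\psi\|^2+\|f\nabla_t(\psi/f)\|^2 .$$
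Integration by parts in $t$ and the equation $-\Delta f/f=E+\beta^2(w_\xi+w^2)$ give
$$\|\mathcal D\psi\|^2=\|\mathcal D\psi-\beta w\psi\|^2+\beta B'+\beta\theta'S-\beta^2\|w\psi\|^2,$$
$$\|\nabla_t\psi\|^2-E\|\psi\|^2=\|f\nabla_t(\psi/f)\|^2-\beta^2S+\beta^2\|w\psi\|^2 .$$
Let $X_k=\int_{(k,k+1)\times\mathbb R^2}|\nabla\Psi|^2$ and $z(s)=\|\psi(s)\|$. Adding the two identities and integrating, we get
$$q_k:=X_k-E\int_k^{k+1}z^2-\beta\big(B(k+1)-B(k)\big)=\int_k^{k+1}\big(\Pi+\beta(\theta'-\beta)S\big)ds. \tag{12}$$
The boundary terms telescope, so $Q[\psi]=\sum_{k\in\mathbb Z}q_k$.

We also have $zz'=\langle\psi,\mathcal D\psi-\beta w\psi\rangle+\beta B$ and $B=-\langle\psi,f(\psi/f)_\xi\rangle$. Therefore
$$z'^2\le(1+\beta^2r_\omega^2)\,\Pi\quad\text{a.e.} \tag{13}$$

### Slabs of low energy

**Lemma 6.** *There is $\delta=\delta(\omega)>0$ with the following property. Let $0<\beta\le\delta$, let $\theta$ be any Lipschitz function, and suppose that $\int_k^{k+1}z^2=1$ and $X_k\le E_0+\delta$. Then on $[k,k+1]$ the oscillation of $\theta$ is at most 1, and $S\ge A_0$.*

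*Proof.* After a translation and a rotation, we may take $k=0$ and $\theta(0)=0$. Suppose that $\beta_n,\theta_n,\Psi_n$ are counterexamples for $\delta=1/n$.

The transverse energy is at least $E_0$, so $\|\partial_s\Psi_n\|^2\le1/n$ on the slab $(0,1)\times\mathbb R^2$. The supports lie in a fixed bounded set. A subsequence therefore converges weakly in $H^1$ and strongly in $L^2$ to an $s$-independent function $\Psi_\infty$, with $\|\Psi_\infty\|=1$ and $\|\nabla\Psi_\infty\|^2\le E_0$. Moreover, $\Psi_n(s)\to\Psi_\infty$ in $L^2(\mathbb R^2)$ uniformly in $s\in[0,1]$.

Suppose that $\theta_n(s_n)\to\gamma$ along a subsequence, with $s_n\in[0,1]$. Then $\Psi_\infty\circ R_{-\gamma}$ vanishes a.e. outside $\omega$. Since $\omega$ is smooth, this function belongs to $H^1_0(\omega)$, and so it equals $\pm f_0$. Taking $s_n=0$, we may assume $\Psi_\infty=f_0$.

Every such $\gamma$ thus satisfies $f_0\circ R_{-\gamma}=f_0$. The numbers with this property form a proper closed subgroup of $\mathbb R$, which is discrete. The intermediate value theorem now forces $\sup_{[0,1]}|\theta_n|\to0$.

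Since $\|\nabla\Psi_n\|^2\to E_0=\|\nabla f_0\|^2$, the convergence $\Psi_n\to f_0$ is strong in $H^1$. For any $s_n\in[0,1]$, the trace inequality and the strong continuity of rotations give $g_n:=\psi_n(s_n)\to f_0$ in $H^{1/2}(\mathbb R^2)$. By (11), $g_n\to f_0$ also in $L^2(\omega,d^{-1}dt)$. With $f$ and $w$ taken at $\beta_n$, (10) and Fatou's lemma yield
$$\int_\omega\frac{f_{\xi\xi}}f\,g_n^2\to\int_\omega(f_0)_{\xi\xi}f_0=-A_0,\qquad\liminf\int_\omega w^2g_n^2\ge A_0 .$$
Hence $\liminf S_n(s_n)\ge2A_0$. Both conclusions of the lemma thus hold for large $n$, a contradiction. ∎

### Conclusion

By (10), (11) and $E_0\int_k^{k+1}z^2\le X_k$, we have $|B|\le C_1X_k$ on $[k,k+1]$, where $C_1$ depends only on $\omega$. Choose $\beta^*\le\min(\delta,1/r_\omega)$ and $c_1>0$ so that, for $\beta\le\beta^*$, (10) holds and
$$1-2C_1\beta-\frac E{E_0+\delta}\ge c_1 .$$
Each slab on which $\psi\not\equiv0$ falls into one of two cases.

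*Case 1: $X_k>(E_0+\delta)\int_k^{k+1}z^2$.* The definition of $q_k$ and the inequality $|z'|\le\|\partial_s\Psi(s)\|$ give
$$q_k\ge c_1X_k\ge c_1\int_k^{k+1}(z'^2+E_0z^2).$$
By Lemma 6, this case occurs whenever $\theta$ has oscillation greater than 1 on $[k,k+1]$.

*Case 2: $X_k\le(E_0+\delta)\int_k^{k+1}z^2$.* If $\theta'\ge\beta$ on $[k,k+1]$, then (12), (13) and Lemma 6 give
$$q_k\ge\frac12\int_k^{k+1}z'^2+\beta A_0\Big(\int_k^{k+1}(\theta'-\beta)\Big)\int_k^{k+1}z^2 .$$

In part (a), $\theta'\ge\beta$ on every slab, and $\int_{k_0}^{k_0+1}\varepsilon>0$ for some $k_0$.

In part (b), $\varepsilon\not\equiv0$ on only finitely many slabs; let $k_0$ index one of them. For large $|\lambda|$, the oscillation of $\theta$ exceeds 1 on each of these slabs, so Case 1 applies there. On all other slabs $\theta'=\beta$.

In both parts, summing over $k$ gives
$$Q[\psi]\ge c_2\Big(\int_{\mathbb R}z'^2+\int_{k_0}^{k_0+1}z^2\Big)$$
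with $c_2>0$ independent of $\psi$. We have $z(k_0)^2\le2\int_{k_0}^{k_0+1}(z^2+z'^2)$. The classical Hardy inequality, applied to $z-z(k_0)$ on both sides of $k_0$, now gives $Q[\psi]\ge c\int z^2/(1+s^2)\,ds$. The theorem follows by density. ∎

## References

[BAK] P. Briet, H. Abdou Soimadou, D. Krejčiřík, *Spectral analysis of sheared nanoribbons*, arXiv:1807.10006.

[BHK] P. Briet, H. Hammedi, D. Krejčiřík, *Hardy inequalities in globally twisted waveguides*, Lett. Math. Phys. 105 (2015), 939–958; arXiv:1406.2841.

[BKRS] P. Briet, H. Kovařík, G. Raikov, E. Soccorsi, *Eigenvalue asymptotics in a twisted waveguide*, Comm. Partial Differential Equations 34 (2009), 818–836.

[BMPP] V. Bruneau, P. Miranda, D. Parra, N. Popoff, *Eigenvalue and resonance asymptotics in perturbed periodically twisted tubes: twisting versus bending*, arXiv:1903.10599.

[EK] P. Exner, H. Kovařík, *Spectrum of the Schrödinger operator in a perturbed periodically twisted tube*, Lett. Math. Phys. 73 (2005), 183–192.

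[ES] P. Exner, D. Spitzkopf, *Spectral properties of twisted soft waveguides*, arXiv:2611.06558.

[FS] L. Friedlander, M. Solomyak, *On the spectrum of the Dirichlet Laplacian in a narrow strip*, Israel J. Math. 170 (2009), 337–354.

[GJ] J. Goldstone, R. L. Jaffe, *Bound states in twisting tubes*, Phys. Rev. B 45 (1992), 14100–14107.

[R] G. Raikov, *Spectral asymptotics for waveguides with perturbed periodic twisting*, J. Spectr. Theory 6 (2016), 331–372.

[S] B. Simon, *The bound state of weakly coupled Schrödinger operators in one and two dimensions*, Ann. Physics 97 (1976), 279–288.

[Y] K. Yosida, *Functional Analysis*, 6th ed., Springer, 1980.
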